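# Holographic Global Vortices with Full Backreaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The AdS/CFT correspondence relates strings that end on the boundary of anti-de Sitter space to defects in the dual theory. Amano and Eto found global $U(1)$ vortex strings in AdS$_4$ numerically, as probes with a UV cutoff, and expected backreaction to deform the boundary geometry. We study the full Einstein-scalar system at zero temperature, with no cutoff. We prove that it has smooth vortices of every winding $k$ with a flat conformal boundary, on which they describe conformal line defects. We also prove that such vortices cease to exist at strong coupling. In terms of the gravitational coupling $\kappa$ and $\lambda=-m^2L^2$, they exist whenever $\kappa\lambda<9$. The existence and nonexistence bounds agree up to a constant factor at large $\kappa$, and both give $\kappa k^2\ln\lambda\to2$ at small $\kappa$.

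## 1 Introduction

The AdS/CFT correspondence [1] gives a geometric description of symmetry breaking in strongly coupled systems [2]. A vortex in such a system is dual to a bulk string that reaches the conformal boundary.

Amano and Eto [3] studied these strings in a global $U(1)$ $\phi^4$ theory whose broken vacuum extends to the boundary. They computed probe profiles on the hard wall and black brane backgrounds, and found evidence that the endpoint is a point-like boundary excitation. The profiles appeared singular there. They concluded that the probe approximation fails, and that the backreacted boundary would probably not be conformally flat. The backreacted problem was left open.

Gauged vortices are better understood. Probe solutions appear in [4]. Dias, Horowitz, Iqbal and Santos [5] constructed backreacted ones numerically and interpreted them as conformal defects. We take our ansatz and that interpretation from them. For the global theory, Diakonov and Sadekov [6] recently found an exact scale-invariant probe string, with winding two and at one value of the coupling.

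Gravity is a real obstacle for a global string, because no gauge field screens its gradient energy. Without a cosmological constant, the static boost-invariant string is singular at a distance exponentially large in the inverse gravitational coupling [7–9]. Regular solutions are known with a de Sitter worldsheet [10], and with a flat worldsheet and a negative cosmological constant [11, 12]. In $2+1$ dimensions, regular vortices were found numerically when the negative cosmological constant is large enough [13]. None of these describes a string ending at a point of a boundary plane.

In this work we prove that the backreacted global vortex exists, and we bound from both sides the coupling at which it disappears. Its boundary is flat, and at weak coupling the probe approximation is accurate all the way to the boundary. We also prove existence for the hard wall and black brane vortices of [3], and determine their form at the endpoint. All arguments are analytic.

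Section 2 sets up the equations, the near boundary expansion and some general bounds. Section 3 states and proves the results, and Section 4 concludes. Two appendices treat the axis and the shooting argument.

## 2 Analysis

The bulk theory is that of [3], with $m^2<0$ and the potential shifted to vanish at its minimum:

$$\mathcal S=\int\sqrt{-g}\left[R+\frac6{L^2}-|\partial\Phi|^2-\frac{\lambda_0}2\Big(|\Phi|^2+\frac{m^2}{\lambda_0}\Big)^2\right].\tag{2.1}$$

Set $\kappa=-m^2/\lambda_0$, $\lambda=-m^2L^2$ and $\Phi=\sqrt\kappa\,\phi$, and measure lengths in units of $L$. Up to an overall factor,

$$\mathcal S=\int\sqrt{-g}\left[R+6-\kappa\left(|\partial\phi|^2+V\right)\right],\qquad V=\frac\lambda2\left(1-|\phi|^2\right)^2.\tag{2.2}$$

AdS$_4$ with $|\phi|=1$ is a solution for all $\kappa,\lambda>0$. The relation $\lambda_0=-m^2L^2$ of [3] is therefore not required. It comes from fixing the vacuum amplitude to be $1/L$. The example computed there corresponds to $\kappa=\lambda=1$.

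### 2.1 Single Vortex

A straight static string can preserve the subgroup $SO(2,1)\times SO(2)$ of the conformal group. Following [5], we take

$$ds^2=d\rho^2+a(\rho)^2\,\frac{-dt^2+dw^2}{w^2}+b(\rho)^2d\theta^2,\qquad \phi=h(\rho)e^{ik\theta}.\tag{2.3}$$

Here $k\ge1$, since negative windings follow by conjugation. Pure AdS$_4$ has $a=\cosh\rho$ and $b=\sinh\rho$. Its Poincaré coordinates are given by $w^2=r^2+z^2$ and $\sinh\rho=r/z$.

We use the abbreviations

$$A=\frac{a'}a,\quad B=\frac{b'}b,\quad v=a^2b,\quad H=\frac{v'}v=2A+B,\quad q=\ln\frac ba,$$

$$\gamma=\kappa k^2,\qquad W=3-\frac{\kappa V}2\le3,\qquad K=\frac{\gamma h^2}{b^2}.$$

On functions of $\rho$ the wave operator is $\Box f=(vf')'/v$. The Einstein equations are $R_{\mu\nu}=-Wg_{\mu\nu}+\kappa\,\mathrm{Re}\,\partial_\mu\phi\,\partial_\nu\bar\phi$. Together with the scalar equation they become

$$\Box\ln a=W-a^{-2},\qquad \Box\ln b=W-K,\tag{2.4}$$

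$$\Box h=h\left(k^2b^{-2}-\lambda(1-h^2)\right),\tag{2.5}$$

$$2A^2+4AB=2W-2a^{-2}+\kappa h'^2-K.\tag{2.6}$$

A solution is *regular* if, at the axis,

$$a=a_0+O(\rho^2),\qquad b=\rho+O(\rho^3),\qquad h=s\rho^k+O(\rho^{k+2}).$$

The data $(a_0,s)$ determine a unique regular solution of (2.4) and (2.5), and it satisfies (2.6) automatically (Appendix A). Solutions are continued only while $a,b>0$.

A **vortex** is a regular solution on $0\le\rho<\infty$ such that

$$h\to1,\qquad A,B\to1,\qquad b/a\to n\qquad(\rho\to\infty).$$

Its conformal boundary is $w^{-2}(-dt^2+dw^2+n^2w^2d\theta^2)$. For $n=1$ this is Minkowski space with the worldline $w=r=0$ removed. Other values $n>0$ give cones.

The equations imply

$$H'=W-\kappa h'^2-2A^2-B^2,\tag{2.7}$$

$$v''/v=H'+H^2=3W-2a^{-2}-K,\qquad \Box q=a^{-2}-K,\tag{2.8}$$

$$b''/b=a^{-2}+A^2-\tfrac12(\kappa h'^2+K).\tag{2.9}$$

We will also need

$$u=b'+\tfrac12bA,\qquad E=\tfrac12b\left(\kappa h'^2+K+\tfrac12\kappa V\right)\ge0.$$

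These satisfy $u(0)=1$ and

$$u'=\tfrac12b(3+a^{-2})-E,\qquad 4Au=b(6-2a^{-2})-b(\kappa V+K-\kappa h'^2).\tag{2.10}$$

### 2.2 Near Boundary Expansion

The vortices constructed below obey, for some $c>0$,

$$|1-h|+|q-\ln n|+|A-1|+|B-1|=O(e^{-c\rho}).\tag{2.11}$$

Take $n=1$ and define the Fefferman-Graham coordinate $Z\propto e^{-\rho}$ by $aZ\to1$. The function $\eta=1-h$ satisfies

$$\eta''+H\eta'-\lambda h(1+h)\eta=-k^2h/b^2.$$

The homogeneous solutions behave as $Z^{\alpha_\pm}$, where $\alpha_\pm=\frac32\pm\sqrt{9/4+2\lambda}$. Since $\alpha_-<0$ and $\alpha_+>3$, the source determines the leading term of $\eta$. It is of order $Z^2$, so $W=3+O(Z^4)$.

Integrating (2.8) once gives $H-3=O(Z^2)$ and $q'=O(Z^2)$. Substituting back gives

$$H=3-\tfrac14(2+\gamma)Z^2+O(Z^4),\qquad q'=(1-\gamma)Z^2+\text{const}\cdot Z^3+O(Z^4).$$

Hence, for some constant $a_3$,

$$\begin{aligned}
Za&=1+\tfrac18(2-\gamma)Z^2+a_3Z^3+O(Z^4),\\
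Zb&=1+\tfrac18(3\gamma-2)Z^2-2a_3Z^3+O(Z^4),\\
h&=1-\frac{k^2}{2(1+\lambda)}Z^2+o(Z^2).
\end{aligned}\tag{2.12}$$

We read this with the standard dictionary [14]. The phase of $\phi$ is massless, so its boundary value $k\theta$ is a marginal coupling that winds around $r=0$. The phase has no $Z^3$ term, so the marginal operator has no expectation value. In the flat frame, with coordinates $(t,r,\theta)$,

$$\langle T^i{}_j\rangle\propto\frac{a_3}{r^3}\,\mathrm{diag}(1,1,-2).$$

This is the form required of a conformal line defect.

The $z^2$ term of $h$ was used in [3] as a proxy for a condensate. Since $Z\simeq z/r$, its coefficient is $-k^2/[2(1+\lambda)r^2]$, which is fixed locally by the source.

As a check, the exact probe solution of [6] is $h=r^2/(r^2+\frac{10}9z^2)$, with $k=2$ and $\lambda=\frac45$. It agrees with (2.12).

### 2.3 General Bounds

From now on $C$ and $c$ denote large and small positive constants, which may change from line to line.

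**Lemma 1.** *Let a regular solution exist on $[0,\ell]$, with $a(\ell)^2>1/3$ and $H(\ell)>0$. Put $d=\frac12\min(\rho,1)$. The following hold on $(0,\ell]$, with absolute constants.*

*(a) $a^2\ge1/3$ and $-3\le H\le3\coth\rho$.*

*(b) $u'\le3b-E$, $Au\ge-E$ and $b'\le\frac43u+b$. Consequently $b$ is bounded in terms of $\rho$ alone, and $b\le C\rho$ for $\rho\le1$.*

*(c) On $[\rho-d,\rho+d]\cap(0,\ell]$, each of $a$ and $b$ varies by at most a factor $C$.*

*(d) If $J=[\rho-\epsilon,\rho]$ with $0<\epsilon\le d$, then every smooth $f$ obeys*

$$|f'(\rho)|\le C\Big(\epsilon^{-1}\operatorname{osc}_Jf+\epsilon\sup_J|\Box f|\Big).$$

*Proof.* (a) At a minimum of $a$ with $a^2<1/3$, including one on the axis, (2.4) would give $\Box\ln a<0$. This is impossible.

Since $2A^2+B^2\ge H^2/3$, equation (2.7) gives $H'\le3-H^2/3$. Comparison with the solution $3\coth\rho$ gives the upper bound on $H$. If $H$ fell below $-3$ it would stay there, contradicting $H(\ell)>0$.

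(b) The first two inequalities follow from (2.10) and $a^{-2}\le3$. The third follows from $4u/b=3B+H$ and $H\ge-3$. Together they give $b'\le\frac43+b+4\int_0^\rho b$, and Gronwall's inequality applies.

(c) On this interval $|H|\le C/d$. Integrating (2.7) gives $\int(2A^2+B^2)\le C/d$. By Cauchy-Schwarz, $\ln a$ and $\ln b$ have bounded oscillation.

(d) At some point of $J$ we have $|f'|\le\epsilon^{-1}\operatorname{osc}_Jf$. Integrate $(vf')'=v\Box f$ from that point and use (c). ∎

A vortex satisfies the hypotheses of Lemma 1 for all large $\ell$.

## 3 Results

**Theorem.** *For each $k\ge1$ there is a constant $c_k>0$ such that the following holds for all $\kappa,\lambda,n>0$, with $\gamma=\kappa k^2$.*

*(A) A vortex exists if either*

$$\text{(i)}\quad\kappa\lambda<9,\qquad\text{or}\qquad\text{(ii)}\quad1\le\lambda\le c_k\,e^{2/\gamma}.$$

*It satisfies (2.11), has $0<h<1$ for $\rho>0$, and has bounded curvature.*

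*(B) No vortex exists, even one in which $h$ changes sign, if*

$$\kappa\lambda>144\,e^7\max(1,\gamma^{-1/2})\,e^{2/\gamma}.\tag{3.1}$$

Condition (i) covers the couplings $\kappa=\lambda=1$ of [3] for every winding.

To compare the two parts, let $\lambda_-$ be the largest value below which a vortex always exists. Let $\lambda_+$ be the smallest value above which none does. The theorem gives

$$\ln\lambda_\pm=\frac2{\kappa k^2}+O\Big(\ln\frac1\kappa\Big)\quad(\kappa\to0),\qquad\quad 9\le\kappa\lambda_\pm\le144\,e^9\quad(\gamma\ge1).\tag{3.2}$$

At weak coupling, then, the AdS radius must be smaller than roughly $|m|^{-1}e^{1/\gamma}$. This is the distance at which the flat space string becomes singular [7, 10].

### 3.1 Radial Profile Analysis

We first solve the problem on $[0,\ell]$ with $\ell\ge2$. A *cutoff solution* is one that satisfies the hypotheses of Lemma 1, has $h>0$ on $(0,\ell]$, and obeys

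$$b(\ell)=n\,a(\ell),\qquad h(\ell)=1.\tag{3.3}$$

It has $h\le1$, because (2.5) excludes an interior maximum above $1$. Our aim is to bound cutoff solutions independently of $\ell$.

**Lemma 2.** *Let $\mu=\max(1,\sqrt\lambda)$. Every cutoff solution satisfies the following, with constants that depend only on $k$ and an upper bound for $\kappa$.*

*(a) $s\le C\mu^k$.*

*(b) There is a radius $\rho_0=c/\mu\le\frac12$ such that, on $[0,\rho_0]$,*

$$\tfrac12\le b'\le2,\qquad \tfrac12\le a/a_0\le2,\qquad |h'|\le C\mu.$$

*(c) $\lambda(1-h^2)\le C(1+b^{-2})$ on $(0,\ell]$.*

*Proof.* Parts (a) and (b) are proved in Appendix A.

For (c), fix $\rho$ and let $d$ be as in Lemma 1. Put $\zeta(\rho')=(1-(\rho'-\rho)^2/d^2)^2$ for $|\rho'-\rho|<d$. Since $|H|\le C/d$ there, we have $\Box\zeta\ge-C\zeta/d^2$.

Let $\rho_*$ minimize $h/\zeta$ over this range, with $\rho'\le\ell$. Then $h(\rho)\ge h(\rho_*)$. If $\rho_*=\ell$, then $h(\rho)=1$ and we are done. Otherwise $\Box h/h\ge\Box\zeta/\zeta$ at $\rho_*$, and (2.5) gives

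$$\lambda(1-h(\rho)^2)\le k^2b(\rho_*)^{-2}+Cd^{-2}.$$

The claim follows from Lemma 1(b) and (c). ∎

Now fix $(\kappa_*,\lambda)$ satisfying (i) or (ii), and let $\kappa$ range over $[0,\kappa_*]$. Define

$$\mathcal V=\int_0^\rho v,\qquad \chi=\begin{cases}\ln b+\frac12\kappa h^2&\text{in case (i)},\\ \ln b&\text{in case (ii)}.\end{cases}$$

The constants in the statements of Lemmas 3 and 4 may depend on $k,n,\lambda,\kappa_*$, but not on $\ell$ or $\kappa$. Lemma 3 is the key step. It says that the winding energy cannot collapse the circle.

**Lemma 3.** *Every cutoff solution has $b\ge c$ on $[\rho_0,\ell]$. On $[1,\ell]$ it has $W\ge\frac34$ and $v\chi'\ge c\,\mathcal V$.*

*Proof in case (i).* The winding terms in (2.4) and (2.5) cancel in $\Box\chi$:

$$\Box\chi=3+\kappa h'^2-\frac{\kappa\lambda}4(1-h^2)(1+3h^2)\ \ge\ 3-\frac{\kappa_*\lambda}3\ >\ 0.$$

Since $v\chi'\to a_0^2$ at the axis, integration gives $v\chi'\ge c\mathcal V$. In particular $\chi$ increases, so $b\ge e^{-\kappa/2}b(\rho_0)$ for $\rho\ge\rho_0$. Finally $W\ge3-\kappa\lambda/4>\frac34$.

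*Proof in case (ii).* Write $c_k=e^{-2N/k^2}$, with $N\ge1$ to be chosen. Condition (ii) then reads

$$\kappa_*\left(N+\tfrac12k^2\ln\lambda\right)\le1,\tag{3.4}$$

so $\kappa_*\le1/N$. In this part of the proof, $C$ depends only on $k$.

On $[0,\rho_0]$, equation (2.9) and Lemma 2(b) give $b''\ge-C\kappa\lambda\rho$. Hence $b'^2\ge1-C\kappa$ there.

For $\rho\le1$ we have $b\le C$. Lemma 2(c) therefore gives $1-h\le C/(\lambda b^2)$ and $|\Box h|\le C/b^2$. Lemma 1(d) with $\epsilon=\rho_0/2$ now yields

$$|h'|\le\frac C{\sqrt\lambda\,b^2}\qquad\text{on }[\rho_0,1].$$

As long as $b'>0$, equation (2.9) implies

$$(b'^2)'\ge-\kappa\,b'\Big(\frac C{\lambda b^3}+\frac{k^2}b\Big).$$

Integrate from $b(\rho_0)\ge\rho_0/2$ up to $b\le C$, and use (3.4). For $N$ large,

$$b'^2\ \ge\ 1-\kappa\left(C+\tfrac12k^2\ln\lambda\right)\ \ge\ (N-C)\kappa_*\ \ge\ \tfrac12N\kappa_*.$$

Thus $b'$ never vanishes on $[0,1]$, and $b(1)^2\ge N\kappa_*/2$.

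For $\rho\ge1$, as long as $b\ge b(1)$, Lemma 2(c) gives

$$\Box\ln b=W-K\ \ge\ 3-C\kappa(1+b^{-2})\ \ge\ 3-C/N.$$

Fix $N$ so that the right side is at least $1$. Then $vB$ increases, so $b\ge b(1)$ persists up to $\ell$. It follows that $W\ge1$ and

$$vB\ge v(1)B(1)+\int_1^\rho v.$$

The number $B(1)$ is bounded below independently of $\ell$ and $\kappa$. Also $v(1)\ge e^{-3}\mathcal V(1)$, because $H\ge-3$. This proves the lemma. ∎

**Lemma 4.** *Every cutoff solution has $a_0\le C$, and on $[\rho_0,\ell]$*

$$|A|+|B|+|h'|\le C,\qquad b\ge ce^{c\rho},\qquad |q'|+|q-\ln n|+1-h\le Ce^{-c\rho}.$$

*Moreover $H\ge c$ for $\rho\ge C$.*

*Proof.* **Derivatives.** By Lemmas 1–3, the right sides of (2.4) and (2.5) are bounded on $[\rho_0/2,\ell]$. Lemma 1(c) and (d) then bound $A$, $B$ and $h'$. It remains to consider $\rho\ge1$.

**Growth.** Lemma 1(c) gives $\mathcal V\ge cv$. By Lemma 3, $\chi'\ge c$, and so $b\ge ce^{c\rho}$. Since $\chi'\le C$, Lemma 3 also gives $\mathcal V'=v\ge c\mathcal V$. Thus $v$ is comparable to $\mathcal V$, and

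$$v(\rho')\le Ce^{-c(\rho-\rho')}v(\rho)\qquad(1\le\rho'\le\rho).\tag{3.5}$$

**The ratio $b/a$.** From (2.8),

$$v(\rho)q'(\rho)=v(1)q'(1)+\int_1^\rho v\,(a^{-2}-K).\tag{3.6}$$

Drop the positive term $a^{-2}$, and use (3.5) with $K\le Ce^{-c\rho}$. This gives $q'\ge-Ce^{-c\rho}$. Integrating back from $q(\ell)=\ln n$ gives $q\le C$, that is, $a\ge cb$.

So $a^{-2}$ also decays exponentially, and (3.6) now yields $|q'|\le Ce^{-c\rho}$. The bound on $q-\ln n$ follows. In particular $a(1)\le Cb(1)\le C$. Lemma 2(b) and the bound on $A$ then give $a_0\le C$.

**The sign of $H$.** Since $W\ge\frac34$, equation (2.8) gives $v''\ge2v$ beyond a fixed radius. Integrate, divide by $v$, and use (3.5) and Lemma 1(c). The result is $H\ge c-Ce^{-c\rho}$.

**The scalar.** Put $\underline h=1-e^{-\epsilon(\rho-\rho_1)}$. For $\epsilon$ small and $\rho_1$ large, both independent of $\ell$ and $\kappa$,

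$$\Box\underline h=\epsilon(H-\epsilon)e^{-\epsilon(\rho-\rho_1)}\ge k^2\underline h/b^2\qquad\text{on }[\rho_1,\ell].$$

The ratio $\underline h/h$ is below $1$ at both ends. At an interior maximum above $1$ we would have $h<1$, and hence

$$k^2/b^2\le\Box\underline h/\underline h\le\Box h/h<k^2/b^2.$$

This is absurd, so $h\ge\underline h$. ∎

### 3.2 Removing the Cutoff

We now prove part (A). Appendix B uses Lemmas 2 and 4 to show that a cutoff solution with $\kappa=\kappa_*$ exists for every large $\ell$. Its data $(a_0,s)$ lie in a compact set independent of $\ell$.

Choose $\ell\to\infty$ along a sequence on which the data converge. By Lemma 4 and continuous dependence, the solution with the limiting data exists for all $\rho$ and obeys the same bounds. In particular $h\to1$ and $b/a\to n$ exponentially.

The limit has $0\le h\le1$, and $h$ is not constant. Uniqueness for (2.5) gives $s>0$ and $h>0$ for $\rho>0$. The maximum principle gives $h<1$.

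Equation (2.8) now reads $H'+H^2=9+O(e^{-c\rho})$. As $H\ge c$ at large $\rho$, we get $H=3+O(e^{-c\rho})$. Together with the decay of $q'=B-A$, this proves (2.11).

The orthonormal curvature components are $-a''/a$, $-b''/b$, $-AB$ and $-(A^2+a^{-2})$. They are continuous at the axis and tend to $-1$ at infinity, so they are bounded. ∎

### 3.3 The Critical Coupling

We now prove part (B). Suppose that a vortex exists and that (3.1) holds. We show that $b$ cannot reach the value $\sqrt\gamma/6$, which contradicts $b\to\infty$.

Let $\delta=k/\sqrt\lambda$, so that $\kappa\lambda=\gamma/\delta^2$. Minimizing $E$ over $h$ and $h'$ gives

$$bE\ge\frac\gamma2M(b),\qquad M(b)=\begin{cases}b^2/4\delta^2,&b^2\le2\delta^2,\\1-\delta^2/b^2,&b^2\ge2\delta^2.\end{cases}\tag{3.7}$$

Note that $1-\delta^2/b^2\le M\le1$ for all $b$. Put $b_1=\sqrt\gamma/6$ and $b_0=e^{-7/2}b_1$. Condition (3.1) implies

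$$b_0>2\delta,\qquad b_0>\delta\,\gamma^{-1/4}e^{1/\gamma},\qquad\kappa\lambda>24.\tag{3.8}$$

Let $\rho_1$ be the first radius at which $b=b_1$. By (3.7) and (3.8), $bE\ge3b^2$ on $(0,\rho_1]$. Lemma 1(b) then shows that $u$ is nonincreasing there.

**Step 1: $u\le\sqrt\gamma$ when $b$ first reaches $b_0$.** Suppose not. Then $u>\sqrt\gamma>2b$ up to that radius.

As long as $b'\ge0$, equation (2.4) gives $A'\le3-2A^2$ wherever $A\ge0$. Since $A(0)=0$, we have $A<2$, and so $b'\ge u-b\ge u/2$. By continuity $b'\ge u/2$ throughout the interval.

Lemma 1(b) gives $B=u/b-A/2\le u/b+E/(2u)$. Combining this with (3.7),

$$\gamma M\,\frac{b'}b\ \le\ \Big(2u+\frac\gamma{2u}\Big)E\ \le\ \Big(2u+\frac\gamma{2u}\Big)(3b-u')\ \le\ 15\,bb'-\Big(u^2+\frac\gamma2\ln u\Big)'.$$

The last step uses $2u+\gamma/(2u)\le\frac52u\le5b'$. Integrate from the axis, where $u=1$, up to $b=b_0$:

$$\gamma\Big(\ln\frac{b_0}\delta-\frac12\Big)\ \le\ \frac{15}2b_0^2+1-u^2-\frac\gamma2\ln u\ \le\ 1-\frac\gamma2-\frac\gamma4\ln\gamma.$$

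This contradicts the second inequality in (3.8).

**Step 2: $b$ cannot grow from $b_0$ to $b_1$.** Start at the last radius before $\rho_1$ at which $b=b_0$. Measure distance from there by $dx=d\rho/b$. By Step 1 and monotonicity, $u\le\sqrt\gamma$ at $x=0$.

Up to $\rho_1$ we have $2\delta<b\le b_1$, so $M\ge\frac34$. Lemma 1(b) gives

$$\frac{du}{dx}\le\frac\gamma{12}-\frac{3\gamma}8\le-\frac\gamma4,\qquad\quad \frac{d\ln b}{dx}\le\frac43u+b_1\le\frac32\sqrt\gamma-\frac{\gamma x}3.$$

Therefore

$$\frac72=\ln\frac{b_1}{b_0}\le\max_x\Big(\frac32\sqrt\gamma\,x-\frac{\gamma x^2}6\Big)=\frac{27}8,$$

which is false. ∎

### 3.4 Probe Limit, Hard Wall and Black Brane

The argument for part (A) also applies at $\kappa=0$. There the metric equations give

$$\frac{a'}b=a''(0)=\frac{3a_0^2-1}{2a_0}.$$

The condition $n=1$ forces $a_0=1$, which is pure AdS$_4$.

On any fixed background, two positive regular solutions of (2.5) obey the Wronskian identity (compare [15])

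$$\left(vh_1^2\,(h_2/h_1)'\right)'=\lambda v\,h_1h_2\,(h_2^2-h_1^2).\tag{3.9}$$

If $s_2>s_1$, the ratio $h_2/h_1$ starts above $1$ and increases. Hence AdS$_4$ has exactly one positive regular profile that tends to $1$. We call it $h_{\rm P}(\rho)$.

**Corollary.** *Fix $k$ and $\lambda$, and let $n=1$. As $\kappa\to0$, the vortices constructed in Section 3.2 satisfy*

$$a/\cosh\rho\to1,\qquad b/\sinh\rho\to1,\qquad h\to h_{\rm P},$$

*uniformly on $0<\rho<\infty$.*

*Proof.* For a fixed $\kappa_*<9/\lambda$, all our bounds, including (2.11), are uniform in $\kappa\le\kappa_*$. Every subsequential limit is thus the unique $\kappa=0$ vortex. The uniform exponential tails turn local convergence into uniform convergence. ∎

The backreaction is therefore uniformly small at small $\kappa$, including near the endpoint of the string.

Finally, consider the probe equation solved numerically in [3]:

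$$\mathcal Lh:=z^4\partial_z\Big(\frac f{z^2}\partial_zh\Big)+\frac{z^2}r\partial_r(r\partial_rh)=h\Big(\frac{k^2z^2}{r^2}-\lambda(1-h^2)\Big).\tag{3.10}$$

For the hard wall, $f=1$ and $\partial_zh=0$ at $z=z_h$. For the black brane, $f=1-z^3/z_h^3$ and $h$ is regular at the horizon. Put

$$\xi=z^2/r^2,\qquad P=\max(4,k^2),\qquad h_-=\max(0,1-P\xi).$$

**Proposition.** *For all $k$, $\lambda$ and $z_h$, and in both geometries, (3.10) has a solution with $h_-\le h\le1$. The field $he^{ik\theta}$ is smooth for $z>0$. Every such solution satisfies $h(\epsilon r,\epsilon z)\to h_{\rm P}(\operatorname{arcsinh}(r/z))$ as $\epsilon\to0$.*

*Proof.* In both cases $f-zf'\ge1$. Where $h_->0$ we have $\xi\le\frac14$, and so

$$\mathcal Lh_-=P\xi\left(2(f-zf')-4\xi\right)\ge k^2\xi.$$

Also $\partial_zh_-\le0$ at the wall, and the horizon is an interior locus of the Euclidean black brane. Thus $h_-$ is a weak subsolution, while $1$ is a supersolution.

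Monotone iteration [16], on an exhaustion by bounded domains in $r,z>0$, gives a smallest and a largest solution between these barriers. The field $he^{ik\theta}$ is bounded and the axis has codimension two. The field therefore extends smoothly across the axis.

The same construction applies in pure AdS$_4$. There both barriers are dilatation invariant, so the smallest and largest solutions are too. They are then functions of $\rho$, and both equal $h_{\rm P}$.

The function $h(\epsilon r,\epsilon z)$ solves (3.10) with $z_h$ replaced by $z_h/\epsilon$, and it lies between the same barriers. By interior elliptic estimates, its subsequential limits solve the pure AdS problem. They all equal $h_{\rm P}$. ∎

The singular behavior seen in [3] is thus a smooth string of fixed proper width, whose coordinate width shrinks in proportion to $z$.

## 4 Conclusion

We proved that global $U(1)$ $\phi^4$ theory coupled to AdS$_4$ gravity has smooth vortex strings of every winding, with a flat boundary and no UV cutoff. The point-like excitation suggested in [3] is a conformal line defect around which a marginal coupling winds. The hard wall and black brane probe vortices approach the $\kappa=0$ member of this family at their endpoints.

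We also found a limit on existence that the probe approximation does not see. By (3.2), its location is determined to leading exponential order at weak gravitational coupling, and up to a constant factor at strong coupling.

Several questions remain open. We have not shown that $\lambda_-=\lambda_+$, or that the backreacted vortex is unique or dynamically stable. Part (B) concerns solutions of the form (2.3), so less symmetric or time-dependent strings could exist beyond the bound. Backreaction at finite temperature, and the vortex pairs of [3], are not treated here.

## A Expansion at the Axis

**Local solutions.** Write

$$\ln(a/a_0)=\rho^2y_1,\qquad \ln(b/\rho)=\rho^2y_2,\qquad h=\rho^k(s+\rho^2y_3).$$

For $Y=(y_i,\rho y_i')$, equations (2.4) and (2.5) take the form

$$\rho Y'+QY=Y_*+\rho^2G(\rho^2,Y).$$

Here $G$ is analytic, and $Y_*$ and $Q$ are independent of $\rho$. The matrix $Q$ is block triangular, with eigenvalues $2,2,2,2,3,2k+2$. Bounded solutions are the fixed points of

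$$Y(\rho)=\int_0^1\tau^{Q-1}\left[Y_*+\tau^2\rho^2G(\tau^2\rho^2,Y(\tau\rho))\right]d\tau.$$

This map is a contraction for small $\rho$, uniformly on compact sets of parameters. So there is a unique regular solution. It depends continuously on the parameters, and $Y$ is analytic in $\rho^2$. The metric and $\phi$ are therefore smooth at the axis.

**The constraint.** Let $\mathcal C$ be the left side of (2.6) minus the right side. Equations (2.4) and (2.5) give $\mathcal C'=-2H\mathcal C$, so $v^2\mathcal C$ is constant. This constant vanishes at the axis.

**Proof of Lemma 2(a) and (b).** Rescale $\rho=\epsilon\tilde\rho$, $b=\epsilon\tilde b$ and $a=a_0\tilde a$. The initial value problem then depends smoothly on

$$(\kappa,\ \epsilon^2,\ \epsilon^2\lambda,\ \epsilon^2/a_0^2,\ s\epsilon^k),$$

including where these vanish. Recall that $a_0^{-2}\le3$.

Suppose that $s/\mu^k\to\infty$ along a sequence of cutoff solutions, and take $\epsilon=s^{-1/k}$. Along a subsequence the parameters tend to $(\kappa,0,0,0,1)$. With $dx=d\tilde\rho/\tilde b$, the limiting solution is

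$$\tilde a=1,\qquad h=e^{kx},\qquad \tilde b=\exp\left(x-\tfrac14\kappa e^{2kx}\right).$$

It reaches $h=2$ at finite $\tilde\rho$, with $\tilde b>0$. By continuous dependence, late members of the sequence have $h>1$ somewhere in $(0,\ell)$. This contradiction proves (a).

Now take $\epsilon=1/\mu$. By (a) the parameters lie in a fixed compact set, and the uniform local solution gives (b). ∎

## B Shooting Method

Fix a large $\ell$. Let $\mathcal O$ be the set of $(\kappa,a_0,s)\in[0,\kappa_*]\times(0,\infty)^2$ whose regular solution exists on $[0,\ell]$ and has

$$h>0\text{ on }(0,\ell],\qquad a(\ell)^2>\tfrac13,\qquad H(\ell)>0.$$

This set is relatively open. The cutoff solutions are the zeros of the continuous map

$$F=(F_1,F_2)=\big(q(\ell)-\ln n,\ h(\ell)-1\big):\mathcal O\to\mathbb R^2.$$

We use homotopy invariance of the Brouwer degree [17] in the following form. If $F^{-1}(0)$ is compact in $\mathcal O$, the degree of $F$ at $0$ on the slice of fixed $\kappa$ is independent of $\kappa$. If that degree is nonzero, every slice contains a zero.

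**Compactness.** By Lemmas 1, 2 and 4, any sequence of zeros has a convergent subsequence, and the limiting solution exists on $[0,\ell]$. It satisfies (3.3) and $h\ge0$. Hence $s>0$, and $h>0$ on $(0,\ell]$.

For large $\ell$, Lemma 4 also gives $H(\ell)\ge c$ and $a(\ell)=b(\ell)/n>1$. So the limit lies in $\mathcal O$.

**The degree at $\kappa=0$.** The metric now decouples. It is the double analytic continuation of the hyperbolic AdS black hole:

$$a'^2=a^2-1-\frac{a_0^3-a_0}a,\qquad b=\frac{2a_0\,a'}{3a_0^2-1}.$$

The metric conditions in $\mathcal O$ hold exactly when $a_0^2>1/3$, and $F_1$ depends only on $a_0$.

- As $a_0^2\to1/3$, we have $b(\ell)/a(\ell)\to\sinh(\sqrt3\,\ell)$. This exceeds $n$ for large $\ell$, so $F_1>0$.
- As $a_0\to\infty$, we have $a(\ell)\ge a_0$, while $b(\ell)$ stays bounded by Lemma 1(b). So $F_1<0$.

At fixed $a_0$, identity (3.9) shows that $F_2$ is strictly increasing in $s$. To see that it has a zero, minimize

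$$\int_0^\ell v\left(h'^2+k^2h^2/b^2+V\right)d\rho\qquad\text{subject to }h(\ell)=1.$$

The minimizer may be taken with $0\le h\le1$, and is then a positive regular solution. Thus $F_2$ vanishes on a continuous graph $s=s_*(a_0)$ and has the sign of $s-s_*(a_0)$.

Enclose all zeros of $F$ in a thin rectangle along this graph. Then $F_1$ is positive on the left side and negative on the right, while $F_2$ is negative on the bottom and positive on the top. The degree is therefore $-1$, and a cutoff solution exists for every $\kappa\in[0,\kappa_*]$. ∎
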